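\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[The Brendle-Kapouleas ancient solution]{A short construction of the Brendle-Kapouleas ancient solution to the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2014, Brendle and Kapouleas found an ancient solution to the Ricci flow which emerges from the flat orbifold $T^4/\Z_2$, with eight Eguchi-Hanson manifolds of each orientation growing out of the singular points. Their proof is a fixed point argument in weighted parabolic H\"older spaces.

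We give a shorter proof. We choose the glued metric so that its Ricci tensor is as small in $L^2$ as the expected velocity of the flow. A spectral gap and an unweighted energy estimate then control the flow on a time interval of fixed length, and the ancient solution is obtained by iteration. The maximum of the curvature is asymptotic to a positive multiple of $(-t)^{\frac12}$, and the Ricci tensor is $O((-t)^{-\frac12})$.
\end{abstract}
\maketitle

\section{Introduction}

When a gluing construction for an elliptic equation is obstructed, the obstruction often describes a slow motion of the glued objects under the associated heat flow. This paper concerns an instance of this for the Einstein equation.

The quotient of the torus $\R^4/(2\Z)^4$ by $x \mapsto -x$ is a flat orbifold with $16$ singular points, each of which can be resolved by a small Eguchi-Hanson manifold. If all the orientations agree, the result can be deformed to a Ricci flat metric on the K3 surface. This was predicted by Gibbons and Pope \cite{GP} and Page \cite{Page1}, and proved in \cite{Topiwala}, \cite{LS}, \cite{Donaldson}. Page \cite{Page2} asked what happens if they do not agree. Brendle and Kapouleas \cite{BK} studied the chessboard configuration, in which the orientation at $a \in \Z^4$ is given by the parity of $a_1+a_2+a_3+a_4$. They showed that the gluing is obstructed, and that the obstruction gives rise to an ancient Ricci flow.

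Our purpose is to give a simple proof of their theorem. Let $M$ be the closed four-manifold obtained from the chessboard configuration. In Section \ref{sec.gluing} we write down metrics $\bar g_\eps$ on $M$. Up to an error $O(\eps^4)$, the metric $\bar g_\eps$ is a positively oriented Eguchi-Hanson metric of size $\eps$ near the eight even points, a negatively oriented one near the eight odd points, and the flat metric elsewhere.

\begin{theorem}[S.~Brendle, N.~Kapouleas \cite{BK}]
\label{main.thm}
There are constants $\omega,c>0$ and a solution $g(t)$, $t \in (-\infty,0]$, of the Ricci flow on $M$ with the following properties. There are diffeomorphisms $\psi_t$ of $M$ and numbers $s(t)=1+o(1)$ and $\eps(t) = (1+o(1))\,(-32\omega t)^{-\frac14}$ such that
\[ s(t)^{-1}\,\psi_t^* g(t) = \bar g_{\eps(t)} + h(t), \qquad |\nabla^j h(t)| \leq C\,\eps(t)^{4-j} \quad (j=0,1,2), \]
where norms and derivatives refer to $\bar g_{\eps(t)}$. Moreover, as $t \to -\infty$,
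\[ \sup_M |\Rm_{g(t)}|_{g(t)} = (c+o(1))\,(-t)^{\frac12}, \qquad \sup_M |\Ric_{g(t)}|_{g(t)} = O((-t)^{-\frac12}). \]
\end{theorem}

This contains Theorem 1.1 of \cite{BK}, where the bound for the Ricci tensor is $O((-t)^{-\frac12+\kappa})$ for every $\kappa>0$.

The simplification comes from the choice of $\bar g_\eps$. In \cite{BK}, each Eguchi-Hanson metric is joined to a perturbation of the flat metric at a radius much larger than $\eps$, and the estimates there bound the Ricci tensor by $O(\eps^4)$ in $L^2$. We instead add the field of all the other Eguchi-Hanson manifolds to the given one, and cut it off only at the radius $\eps$. By symmetry this field is quadratically small at the center, and the Ricci tensor becomes $O(\eps^6)$ in $L^2$. At this size no weights are needed. Estimating the quadratic terms by the Sobolev inequality at the smallest scale costs a factor $\eps^{-4}$, and the result $\eps^{-4}\,(\eps^6)^2$ is still negligible compared with $\eps^6$. On a time interval of fixed length, the flow is therefore governed by a linear equation with time-independent coefficients. A spectral gap shows that this equation damps everything except a change of $\eps$ and a change of scale. We adjust these two parameters and repeat.

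Thus a single elliptic inequality (Proposition \ref{gap}) and a single energy estimate take the place of the three parabolic Liouville theorems, the weighted H\"older spaces, the linear theory on an infinite time interval, and the Schauder fixed point argument in \cite{BK}. No result of \cite{BK} is assumed. We use only the classical properties of the Eguchi-Hanson metric, standard elliptic and parabolic theory, and Jacobi's formula for the number of representations as a sum of four squares.

Many of the ingredients have earlier sources. The configuration, its symmetries, the lattice sum in Lemma \ref{lattice.sum}, and the flux integral which produces $\omega$ are all taken from \cite{BK}; we rederive them and add a proof that $\omega>0$, in place of a numerical evaluation. The stability and the kernel of the Lichnerowicz Laplacian on the Eguchi-Hanson manifold are known from \cite{Page1}, \cite{Biquard}, \cite{BR}, and Hardy inequalities were used in this context by Deruelle and Kr\"oncke \cite{DK}. Changing the reference metric after time steps of fixed length is the method of \v Se\v sum \cite{Sesum}, who follows Cheeger and Tian \cite{CT}. For families of approximate solutions, the same point of view appears in the work of Bates, Lu, and Zeng \cite{BLZ} on spike dynamics. Obtaining an ancient solution as a limit of longer and longer flows is also a familiar device; see e.g.\ \cite{Haslhofer}.

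We also mention some later work. Ozuch \cite{Ozuch} computed the obstructions for general configurations on $T^4/\Z_2$. Deruelle and Ozuch \cite{DO} developed the method of \cite{BK} to construct ancient and immortal flows from spherical and negatively curved Einstein orbifolds. Stolarski and Waldron \cite{SW} simplified the proof of dynamical stability for a single Ricci flat ALE space.

\section{The Eguchi-Hanson metric and its infinitesimal deformations}

Let $g_0$ be the Euclidean metric on $\R^4$, let $r=|x|$, and let $J$ be the complex structure with coordinates $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. Put
\[ \alpha_1 = r^{-2}\operatorname{Im}(\bar z_1\,dz_1+\bar z_2\,dz_2), \qquad \alpha_2+i\alpha_3 = r^{-2}(z_1\,dz_2-z_2\,dz_1). \]
For $\eps>0$, we set $\rho=(\eps^4+r^4)^{\frac14}$ and
\[ \theta_0 = \frac{r}{\rho}\,dr, \qquad \theta_1=\frac{r^2}{\rho}\,\alpha_1, \qquad \theta_2=\rho\,\alpha_2, \qquad \theta_3=\rho\,\alpha_3. \]
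The Eguchi-Hanson metric \cite{EH} is $e_\eps=\theta_0^2+\theta_1^2+\theta_2^2+\theta_3^2$. It extends to a complete hyperk\"ahler, hence Ricci flat, metric on the blow-up $X$ of $\mathbb{C}^2/\{\pm1\}$, which is a line bundle over the two-sphere $\{r=0\}$. We denote the parallel complex structures by $J_1=J,J_2,J_3$. Their K\"ahler forms are given by
\[ \eta_1=\theta_0\wedge\theta_1+\theta_2\wedge\theta_3, \qquad \eta_2+i\eta_3=dz_1\wedge dz_2. \]
The volume form is the Euclidean one, and $x \mapsto \eps x$ pulls $e_\eps$ back to $\eps^2 e_1$.

For a tensor $k$, the notation $k=O(\eps^a\rho^b)$ will always include derivatives. It means that $|\nabla^j k| \leq C_j\,\eps^a\rho^{b-j}$ for all $j \geq 0$, with $C_j$ independent of $\eps$. On $\{r \geq \eps\}$, it makes no difference whether this refers to $e_\eps$ or to $g_0$. For instance, $\Rm_{e_\eps}=O(\eps^4\rho^{-6})$. The tensor
\[ o := \tfrac12\,\eps\,\partial_\eps e_\eps = \eps^4\rho^{-4}\,(\theta_2^2+\theta_3^2-\theta_0^2-\theta_1^2) \]
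and its derivative $\eps\,\partial_\eps o$ are $O(\eps^4\rho^{-4})$. For $r \geq \eps$, we have
\begin{equation}
\label{expansion}
e_\eps=g_0+\tfrac12\,\eps^4\,T+O(\eps^8\rho^{-8}), \qquad o=\eps^4\,T+O(\eps^8\rho^{-8}),
\end{equation}
where
\begin{equation}
\label{T}
T=r^{-4}\,(r^2\alpha_2^2+r^2\alpha_3^2-dr^2-r^2\alpha_1^2) = -\tfrac12\,P\,\nabla^2 G.
\end{equation}
Here $G=r^{-2}$, the Hessian is Euclidean, and $Pk=\frac12(k+k(J\cdot,J\cdot))$. Since $G$ is harmonic, $T$ is harmonic, trace-free, and divergence-free with respect to $g_0$.

We write $\Delta_L h_{ik}=\Delta h_{ik}+2R_{ijkl}h^{jl}-\Ric_i^l h_{lk}-\Ric_k^l h_{il}$ for the Lichnerowicz Laplacian. Every symmetric $(0,2)$-tensor on $X$ has a unique orthogonal decomposition
\begin{equation}
\label{decomposition}
h=u\,e_\eps+\sum_{i=1}^3 \xi_i(\cdot,J_i\cdot),
\end{equation}
where $u$ is a function and the $\xi_i$ are anti-self-dual two-forms. As the $J_i$ are parallel, $\Delta_L$ acts on $u$ and on each $\xi_i$ as $-(dd^*+d^*d)$. For compactly supported $h$, this gives
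\begin{equation}
\label{bochner}
I(h) := \int_X (|\nabla h|^2-2R_{ijkl}h^{ik}h^{jl}) = 4\int_X \Big(|du|^2+\sum_{i=1}^3|d\xi_i|^2\Big).
\end{equation}
By a cutoff argument, \eqref{bochner} holds whenever $\nabla h$ and $h/\rho$ lie in $L^2$.

\begin{proposition}
\label{basic}
(i) The tensor $o$ is divergence-free, satisfies $\Delta_L o=0$, and $\int_X|o|^2=\pi^2\eps^4$.

(ii) We have $\int_X \rho^{-2}u^2 \leq \int_X|du|^2$ for every compactly supported Lipschitz function $u$.
\end{proposition}

\begin{proof}
(i) The form $\Omega:=\frac12\eps\,\partial_\eps\eta_1=\eps^4\rho^{-4}(\theta_2\wedge\theta_3-\theta_0\wedge\theta_1)$ is closed and anti-self-dual, hence coclosed, and $o=\Omega(\cdot,J\cdot)$. This gives the first two claims. Moreover, $\int_X|o|^2=\pi^2\int_\eps^\infty 4\eps^8\rho^{-8}\rho^3\,d\rho=\pi^2\eps^4$.

(ii) We have $|d\rho|^2=1-\eps^4\rho^{-4}$ and $\Delta\log\rho=2\rho^{-2}+2\eps^4\rho^{-6}$. Hence $2\int\rho^{-2}u^2 \leq \int u^2\,\Delta\log\rho \leq 2\int\rho^{-1}|u|\,|du|$, and the Cauchy-Schwarz inequality applies.
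\end{proof}

\begin{proposition}[cf. \cite{Biquard}, \cite{BR}]
\label{kernel}
Let $h$ be a symmetric $(0,2)$-tensor on $X$ with $\nabla h,\,h/\rho \in L^2$, which is invariant under $(z_1,z_2)\mapsto(-z_1,z_2)$. If $I(h)\leq0$, then $h$ is a constant multiple of $o$.
\end{proposition}

\begin{proof}
By \eqref{bochner}, $u$ is constant, hence zero, and each $\xi_i$ is closed, hence harmonic and smooth. The group $H^2(X,\R)$ is spanned by $\Omega$, since $\Omega$ restricts to the area form of $\{r=0\}$. So $\xi:=\xi_i-c_i\Omega=d\beta$ for some constant $c_i$ and some one-form $\beta$. We claim that $\xi=0$.

Let $F(R)=\int_{\{r\leq R\}}|\xi|^2$ and $\Sigma=\{r=R\}$. As $R \to \infty$, the rescaled hypersurface $\Sigma$ converges smoothly to the round $\mathbb{RP}^3$, so its Ricci curvature is at least $\frac{16}{9}R^{-2}$ for large $R$. Let $\beta'$ be the coclosed form on $\Sigma$ which differs from $\beta|_\Sigma$ by an exact form. Bochner's formula gives $\|\beta'\|_{L^2(\Sigma)}\leq\frac34R\,\|d\beta'\|_{L^2(\Sigma)}$. Anti-self-duality gives $\xi \wedge \xi=-|\xi|^2\,d\mathrm{vol}$ and $|d\beta'|^2=\frac12|\xi|^2$. Since $|dr| \to 1$ at infinity, we obtain
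\[ F(R)=\Big|\int_\Sigma\beta'\wedge d\beta'\Big| \leq \frac{3R}{8}\int_\Sigma|\xi|^2 \leq \frac R2\,F'(R) \]
for large $R$. Thus $R^{-2}F(R)$ is eventually nondecreasing. It tends to $0$ because $\xi/\rho \in L^2$. Hence $\xi=0$.

Finally, the map $(z_1,z_2)\mapsto(-z_1,z_2)$ preserves $\Omega$ and $J_1$ and reverses $J_2$ and $J_3$. Therefore $c_2=c_3=0$ and $h=c_1\,o$.
\end{proof}

\section{An almost Ricci flat metric on the resolved torus}
\label{sec.gluing}

We call $a\in\Z^4$ even or odd according to the parity of $a_1+a_2+a_3+a_4$. Let $S=\operatorname{diag}(1,1,-1,-1)$. Let $\Gamma$ be the group of all maps $x\mapsto Ux+a$, where $a\in\Z^4$, $U$ is a signed permutation matrix with $U^TSU=\pm S$, and $\det U$ is $1$ for even $a$ and $-1$ for odd $a$. This group acts transitively on $\Z^4$.

The stabilizer $\Gamma_0$ of the origin preserves $J$ up to sign. It therefore acts on $X$, and it preserves $e_\eps$ and $T$. It contains the maps $(z_1,z_2)\mapsto(iz_1,z_2)$ and $(z_1,z_2)\mapsto(z_2,z_1)$. Consequently,
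\begin{equation}
\label{schur}
\text{every $\Gamma_0$-invariant symmetric form on $\R^4$ is a multiple of $g_0$.}
\end{equation}

To define $M$, we divide $\R^4\setminus\Z^4$ by the maps $x\mapsto\pm x+2a$, $a\in\Z^4$. We fill in the puncture at the origin as in $X$, and use $\Gamma$ to do the same at the other $15$ punctures. The copy of $X$ is thereby attached with the positive orientation at even points and with the negative orientation at odd points. The group $\Gamma$ acts on $M$, and \emph{all symmetric tensors on $M$ will be assumed $\Gamma$-invariant}. It then suffices to describe them near the origin and away from $\Z^4$. On $M$, we let $r$ be the Euclidean distance to $\Z^4$, and $\rho=(\eps^4+r^4)^{\frac14}$.

For $a\in\Z^4$, let $T_a=\gamma_*T$, where $\gamma \in \Gamma$ is any element with $\gamma(0)=a$. Thus $T_a(x)=T(x-a)$ for even $a$, and $T_a(x)=\hat T(x-a)$ for odd $a$. Here $\hat T=-\frac12\hat P\,\nabla^2G$, and $\hat P$ is defined like $P$ using the complex structure $\hat J$ with coordinates $\bar z_1,z_2$.

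\begin{lemma}
\label{lattice.sum}
The limit $K=\lim_{R\to\infty}\sum_{|a|\leq R}T_a$ exists on $\R^4\setminus\Z^4$ and is $\Gamma$-invariant. The tensor $H=K-T$ is smooth on $\{|x|<1\}$, and $H(0)=0$ and $\nabla H(0)=0$. Both $K$ and $H$ are harmonic, trace-free, and divergence-free with respect to $g_0$.
\end{lemma}

\begin{proof}
The form $\sum_{0<|a|\leq R}T_a(0)$ is $\Gamma_0$-invariant and trace-free, so it vanishes by \eqref{schur}. Hence
\begin{equation}
\label{H}
H(x)=\sum_{a\neq0}\big(T_a(x)-T_a(0)\big).
\end{equation}
Locally in $x$, the terms of this series and their derivatives are bounded by $C|a|^{-5}$ for large $|a|$, so it converges smoothly. An element of $\Gamma$ moves the center of the ball $\{|a|\leq R\}$, which changes $O(R^3)$ terms of size $O(R^{-4})$ in the partial sum. So $K$ is invariant. In particular $H$ is even, and $\nabla H(0)=0$. The remaining properties are inherited from $T$.
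\end{proof}

From now on $\eps$ is small. We fix a smooth function $\chi: \R \to [0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{definition}
We let $\bar g_\eps$ be the invariant metric on $M$ which is given on $\{|x|<\frac12\}$ by
\[ \bar g_\eps=g_0+\tfrac12\,\eps^4K+\chi(5r)\,\big(e_\eps-g_0-\tfrac12\,\eps^4\,T\big)-\tfrac12\,\eps^4\,\chi(r/\eps)\,H, \]
and which equals $g_0+\frac12\eps^4K$ on $\{r\geq\frac25\}$. We put $\bar o=\frac12\eps\,\partial_\eps\bar g_\eps$ and $f=-2\Ric_{\bar g_\eps}$.
\end{definition}

Let $B\subset M$ be the component of $\{r\leq\frac15\}$ at the origin. On $B$, we have
\begin{equation}
\label{inner}
k:=\bar g_\eps-e_\eps=\tfrac12\,\eps^4\,(1-\chi(r/\eps))\,H=O(\eps^4\rho^2), \qquad \bar o-o=O(\eps^4\rho^2).
\end{equation}
In particular $\bar g_\eps=e_\eps$ for $r\leq\eps$, so $\bar g_\eps$ is smooth. On $\{r\geq\frac1{10}\}$, we have
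\begin{equation}
\label{outer}
\bar g_\eps=g_0+\tfrac12\,\eps^4K+O(\eps^8).
\end{equation}
On all of $M$, with the $O$-notation referring to $\bar g_\eps$, we have
\begin{equation}
\label{global}
\Rm_{\bar g_\eps}=O(\eps^4\rho^{-6}), \qquad \bar o=O(\eps^4\rho^{-4}), \qquad \eps\,\partial_\eps\bar o=O(\eps^4\rho^{-4}).
\end{equation}
The metrics $\eps^{-2}\bar g_\eps$ have uniformly bounded geometry: the curvature and all its derivatives are bounded, and the injectivity radius is bounded below.

\begin{proposition}
\label{errors}
We have $f=O(\eps^8\rho^{-4})$ and $\Delta_{L,\bar g_\eps}\bar o=O(\eps^4)$.
\end{proposition}

\begin{proof}
The linearization of $-2\Ric$ at a metric $g$ is
\[ D_gk=\Delta_{L,g}k-\mathscr{L}_Zg, \qquad Z=\operatorname{div}_gk-\tfrac12\nabla\operatorname{tr}_gk. \]
By Lemma \ref{lattice.sum}, $D_{g_0}K=0$ and $D_{g_0}H=0$. So \eqref{outer} gives $f=O(\eps^8)$ for $r\geq\frac15$. On $B$, the terms which are quadratic in $k$ are $O(\eps^8\rho^2)$ by \eqref{inner}, whence
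\begin{equation}
\label{f}
f=D_{e_\eps}k+O(\eps^8\rho^2).
\end{equation}
For $r\leq2\eps$, we have $D_{e_\eps}k=O(\eps^4)=O(\eps^8\rho^{-4})$. For $r\geq2\eps$, we have $k=\frac12\eps^4H$ and $e_\eps-g_0=O(\eps^4\rho^{-4})$, so $D_{e_\eps}k=(D_{e_\eps}-D_{g_0})k=O(\eps^8\rho^{-4})$. This proves the first claim.

The second claim is clear from \eqref{global} for $r\geq\frac15$. On $B$, it follows from \eqref{inner} and $\Delta_{L,e_\eps}o=0$, since $\Delta_{L,\bar g_\eps}(\bar o-o)=O(\eps^4)$ and $(\Delta_{L,\bar g_\eps}-\Delta_{L,e_\eps})\,o=O(\eps^8\rho^{-4})$.
\end{proof}

\section{The interaction between opposite orientations}

Let $q(x)=x^TSx$, and define
\[ \omega=\frac12\sum_{a\ \mathrm{odd}}|a|^{-10}\,\big(3q(a)^2-|a|^4\big). \]
This is the constant denoted by the same letter in \cite{BK}.

\begin{lemma}
\label{positivity}
We have $\omega>0$.
\end{lemma}

\begin{proof}
The eight vectors with $|a|=1$ contribute $8$ to $\omega$, and every other odd vector contributes at least $-\frac12|a|^{-6}$. A vector $a$ is odd exactly when $|a|^2$ is odd. By Jacobi's theorem, an odd integer $n$ equals $|a|^2$ for exactly $8\sum_{d\mid n}d$ vectors $a \in \Z^4$. Hence
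\[ \sum_{a\ \mathrm{odd}}|a|^{-6}=8\sum_{d,m\ \mathrm{odd}}d^{-2}m^{-3}\leq8\,\Big(\frac{\pi^2}{8}\Big)^2<16, \]
and $\omega>8-\frac12(16-8)=4$.
\end{proof}

\begin{proposition}[cf. \cite{BK}]
\label{flux}
For $0<R<1$, we have, with respect to $g_0$,
\[ \int_{\{|x|=R\}}\big(\langle T,\partial_rH\rangle-\langle H,\partial_rT\rangle\big)=64\pi^2\omega. \]
\end{proposition}

\begin{proof}
If $u$ is harmonic on the unit ball and $|y|<R$, Green's formula states that
\[ \int_{\{|x|=R\}}\big(G(x-y)\,\partial_ru-u\,\partial_rG(x-y)\big)=4\pi^2u(y). \]
We differentiate this twice in $y$ at $y=0$, and apply it to the components of $PH$. Since $\langle T,H\rangle=-\frac12\langle\nabla^2G,PH\rangle$, the integral in question equals
\[ -2\pi^2\,\partial_i\partial_j(PH)_{ij}(0)=-2\pi^2\sum_{a\neq0}\partial_i\partial_j(PT_a)_{ij}(0). \]
For even $a$, the tensor $PT_a=T_a$ is divergence-free and contributes nothing. For odd $a$, note that $P$ and $\hat P$ are commuting orthogonal projections, and that their product is the projection onto the span of $g_0$ and $S$. Writing $\Box=S_{ij}\partial_i\partial_j$, we obtain $P\hat T=-\frac18(\Box G)\,S$. So $a$ contributes $\frac{\pi^2}{4}\,\Box^2G(a)$. Finally,
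\[ \Box G=8\,r^{-6}q, \qquad \Box^2G=128\,r^{-10}\,(3q^2-r^4), \]
and summation over odd $a$ gives $64\pi^2\omega$.
\end{proof}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm on $(M,\bar g_\eps)$. Let $V$ be the span of $\bar o$ and $\bar g_\eps$, and let $\Pi$ be the orthogonal projection onto $V$. By Proposition \ref{basic}, \eqref{inner}, and \eqref{global},
\begin{equation}
\label{gram}
\|\bar o\|^2=16\pi^2\eps^4+O(\eps^8), \qquad |(\bar o,\bar g_\eps)|\leq C\,\eps^4\,|\log\eps|.
\end{equation}
Thus the angle between $\bar o$ and $\bar g_\eps$ tends to $\frac\pi2$ as $\eps \to 0$, and
\begin{equation}
\label{basis}
C^{-1}(\eps^2|a|+|b|)\leq\|a\,\bar o+b\,\bar g_\eps\|\leq C(\eps^2|a|+|b|) \qquad (a,b \in \R).
\end{equation}

\begin{corollary}
\label{projection}
We have $\|\Pi f-16\,\omega\,\eps^4\,\bar o\|\leq C\eps^7$.
\end{corollary}

\begin{proof}
The region $\{r\geq\frac15\}$ contributes $O(\eps^{12})$ to $(f,\bar o)$. On $B$, we use \eqref{inner}, \eqref{f}, and Proposition \ref{errors} to replace $f$, $\bar o$, and $\bar g_\eps$ by $D_{e_\eps}k$, $o$, and $e_\eps$. Each replacement changes the integrand by at most $C\eps^{12}\rho^{-2}$, and hence the integral by $O(\eps^{12})$. By Proposition \ref{basic} and the divergence theorem,
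\[ \int_B\langle D_{e_\eps}k,o\rangle=\int_{\partial B}\big(\langle o,\nabla_\nu k\rangle-\langle k,\nabla_\nu o\rangle-2\,o(Z,\nu)\big), \]
where $\nu$ is the outer unit normal. Near $\partial B$, we have $e_\eps=g_0+O(\eps^4)$, $k=\frac12\eps^4H$, $o=\eps^4T+O(\eps^8)$, and $Z=O(\eps^8)$. As $\partial B$ is doubly covered by the sphere $\{|x|=\frac15\}$, Proposition \ref{flux} shows that the right hand side is $16\pi^2\omega\,\eps^8+O(\eps^{12})$. There are $16$ copies of $B$, so
\[ (f,\bar o)=256\pi^2\omega\,\eps^8+O(\eps^{12}). \]
Also $|(f,\bar g_\eps)|\leq C\eps^8|\log\eps|$ by Proposition \ref{errors}. By \eqref{gram}, the inner products of $f-16\omega\eps^4\bar o$ with the unit vectors $\bar o/\|\bar o\|$ and $\bar g_\eps/\|\bar g_\eps\|$ are both $O(\eps^7)$. The assertion follows.
\end{proof}

\section{A spectral gap for the Lichnerowicz Laplacian}

Let $A=-\Delta_{L,\bar g_\eps}$, acting on invariant symmetric $(0,2)$-tensors on $M$.

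\begin{lemma}
\label{poincare}
If $(h,\bar g_\eps)=0$, then $\|h/\rho\|\leq C\,\|\nabla h\|$.
\end{lemma}

\begin{proof}
The mean value of $h$ over the connected domain $\{r\geq\frac1{10}\}\subset\R^4/(2\Z)^4$ equals $\lambda g_0$ by \eqref{schur}, where $|\lambda|\leq C\|h\|$. Let $h'=h-\lambda\bar g_\eps$, so that $\nabla h'=\nabla h$. The Euclidean Poincar\'e inequality and \eqref{outer} give
\[ \|h'\|_{L^2(\{r\geq\frac1{10}\})}\leq C\|\nabla h\|+C\eps^4\|h\|. \]
Applying Proposition \ref{basic} (ii) to $\chi(10r)\,|h'|$, we obtain the same bound for $\|h'/\rho\|$. Since $(h,\bar g_\eps)=0$, we have $|\lambda|\leq C\|h'\|\leq C\|h'/\rho\|$. Since $\|\bar g_\eps/\rho\|\leq C$, it follows that $\|h/\rho\|\leq C\|\nabla h\|+C\eps^4\|h\|$. The last term can be absorbed.
\end{proof}

\begin{proposition}
\label{gap}
There is a constant $\mu>0$ such that $(Ah,h)\geq\mu\,\|h\|^2$ whenever $\eps$ is small and $\Pi h=0$.
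\end{proposition}

\begin{proof}
By Lemma \ref{poincare}, it suffices to bound $(Ah,h)$ below by a positive multiple of $\|\nabla h\|^2$. If this is impossible, there are $\eps_n\to0$ and tensors $h_n$ with $\Pi h_n=0$, $\|\nabla h_n\|=1$, and $\limsup\,(Ah_n,h_n)\leq0$. Then $\|h_n/\rho\|\leq C$, and the curvature term $Y_n=\|\nabla h_n\|^2-(Ah_n,h_n)$ satisfies $\liminf Y_n\geq1$.

We pull $h_n|_B$ back by $x\mapsto\eps_nx$ and multiply by $\eps_n^{-1}$. With the metric rescaled by $\eps_n^{-2}$, this preserves the $L^2$ norms of $\nabla h_n$ and $h_n/\rho$. A subsequence converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, to a $\Gamma_0$-invariant tensor $h$ on $(X,e_1)$ with $h/\rho\in L^2$ and $16\int_X|\nabla h|^2\leq1$.

By \eqref{global} and the bound for $\|h_n/\rho\|$, the region $\{\rho\geq R\eps_n\}$ contributes at most $CR^{-4}$ to $Y_n$, and at most $CR^{-1}$ to $\eps_n^{-3}(h_n,\bar o)$. Both quantities therefore pass to the limit:
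\[ 16\int_X2R_{ijkl}h^{ik}h^{jl}=\lim Y_n\geq1, \qquad \int_X\langle h,o\rangle=0. \]
The first relation shows that $h\neq0$ and $I(h)\leq0$. By Proposition \ref{kernel}, $h$ is a nonzero multiple of $o$. This contradicts the second relation.
\end{proof}

It is convenient to replace $A$ by the self-adjoint operator
\[ N=(1-\Pi)\,A\,(1-\Pi), \]
which vanishes on $V$ and is at least $\mu$ on $V^\perp$. We define
\[ \|h\|_j=\|(1+\eps^2N)^{\frac j2}h\|. \]
In each of these norms, $\Pi$ is an orthogonal projection and $e^{-tN}$ contracts $V^\perp$ by the factor $e^{-\mu t}$.

\begin{corollary}
\label{norms}
For each integer $j\geq0$, the norm $\|h\|_j$ is equivalent, uniformly in $\eps$, to $\|h\|_{H^j}:=\sum_{i\leq j}\eps^i\|\nabla^ih\|$. Moreover, $\|(N-A)h\|_j\leq C_j\,\eps^2\|h\|$.
\end{corollary}

\begin{proof}
We have $A\bar g_\eps=0$. By \eqref{global}, \eqref{basis}, and Proposition \ref{errors}, every $v\in V$ satisfies $\|v\|_{H^j}\leq C_j\|v\|$ and $\|Av\|_{H^j}\leq C_j\eps^2\|v\|$. In particular, $A\Pi$ and its adjoint $\Pi A$ have norm at most $C\eps^2$ on $L^2$. Since $N-A=-A\Pi-\Pi A(1-\Pi)$, we get $\|(N-A)h\|_{H^j}\leq C_j\eps^2\|h\|$.

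It remains to compare the norms. The case $j=0$ is trivial. For $j=1$, note that $\|h\|_1^2$ is at least $\|h\|^2$ and differs from $\eps^2\|\nabla h\|^2$ by at most $C\|h\|^2$. Next, $\eps^{-2}\bar g_\eps$ has uniformly bounded geometry, so the elliptic estimate
\[ \|h\|_{H^{j+2}}\leq C_j\,\big(\|(1+\eps^2A)h\|_{H^j}+\|h\|\big) \]
holds uniformly. Here we may replace $A$ by $N$, and then drop the last term because $N\geq0$. Thus $\|h\|_{H^{j+2}}$ is uniformly equivalent to $\|(1+\eps^2N)h\|_{H^j}$, and the claim follows by induction.
\end{proof}

\section{The flow on a time interval of fixed length}

We consider the Ricci-DeTurck flow \cite{DeTurck} with the fixed background $\bar g_\eps$:
\begin{equation}
\label{deturck}
\partial_tg=-2\Ric_g+\mathscr{L}_Wg, \qquad W^l=g^{ij}\big(\Gamma_{ij}^l(g)-\Gamma_{ij}^l(\bar g_\eps)\big).
\end{equation}
This is a strictly parabolic quasilinear system, and we use the following standard facts. For smooth initial data there is a unique smooth solution for a short time; by uniqueness it inherits the symmetries of the data. It depends continuously, in $C^\infty$, on the initial metric and the background. It can be continued as long as it is uniformly positive definite and bounded in $C^{2,\frac12}$, and these bounds control all its derivatives at positive times.

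For $g=\bar g_\eps+h$, equation \eqref{deturck} reads
\begin{equation}
\label{equation.h}
\partial_th+Nh=f+(N-A)h+Q(h).
\end{equation}
Here $Q(h)$ is a sum of contractions of $h\otimes\nabla^2h$, $\nabla h\otimes\nabla h$, and $\Rm\otimes h\otimes h$, with coefficients which are universal smooth functions of $h$ (see \cite[Lemma 2.1]{Shi}). In dimension four, $H^5$ embeds in $C^{2,\frac12}$ and $H^4$ is an algebra, with uniform constants for the metrics $\eps^{-2}\bar g_\eps$. The $H^j$ norm of $\eps^{-2}h$ in this metric is comparable to $\eps^{-2}\|h\|_j$. Scaling back, we obtain
\begin{equation}
\label{sobolev}
\eps^j\,|\nabla^jh|\leq C\eps^{-2}\|h\|_5 \qquad (j=0,1,2)
\end{equation}
and, provided that $\eps^{-2}\|h\|_5$ is small,
\begin{equation}
\label{quadratic}
\|Q(h)\|_4\leq C\eps^{-4}\,\|h\|_5\,\|h\|_6.
\end{equation}

We now fix some constants. By Corollary \ref{norms} and \eqref{global}, there is a constant $C_0$ such that $\|\cdot\|_5$ increases at most by the factor $C_0$ when $\eps$ is replaced by any $\eps'\in[\eps,2\eps]$. By Proposition \ref{errors}, $\|f\|_5\leq C_1\eps^6$ for some constant $C_1$. We choose $\Lambda>0$ and $C_2$ so that
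\begin{equation}
\label{constants}
C_0\,e^{-\mu\Lambda}\leq\tfrac14, \qquad C_2=4\,C_0\,C_1\,\mu^{-1}.
\end{equation}
None of these depends on $\eps$. From here on, $C$ may depend on them.

\begin{definition}
A pair $(\eps,h_0)$, where $h_0$ is a smooth invariant symmetric $(0,2)$-tensor, is \emph{admissible} if $\|h_0\|_5\leq C_2\,\eps^6$ and $\|\Pi h_0\|\leq\eps^7$.
\end{definition}

\begin{proposition}
\label{linear.approximation}
Let $(\eps,h_0)$ be admissible, with $\eps$ sufficiently small. Then the solution $g=\bar g_\eps+h$ of \eqref{deturck} with $h(0)=h_0$ exists on $[0,\Lambda]$ and satisfies
\[ \|h(t)\|_5\leq C\eps^6, \qquad \|h(t)-v(t)\|_5\leq C\eps^8, \]
where $v(t)=e^{-tN}h_0+\int_0^te^{-sN}f\,ds$.
\end{proposition}

\begin{proof}
For $0 \leq \tau\leq\Lambda$, put $[w]_\tau^2=\sup_{[0,\tau]}\|w\|_5^2+\int_0^\tau\|w\|_6^2\,dt$. Suppose that $\partial_tw+Nw=F$. Since $\eps\leq1$, we have $(Nw,w)_5\geq\|w\|_6^2-\|w\|_5^2$. Also $(F,w)_5\leq\|F\|_4\|w\|_6$. Hence
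\[ \frac{d}{dt}\|w\|_5^2+\|w\|_6^2\leq2\|w\|_5^2+\|F\|_4^2, \]
and Gronwall's inequality gives
\begin{equation}
\label{energy}
[w]_\tau^2\leq C\,\|w(0)\|_5^2+C\int_0^\tau\|F\|_4^2\,dt.
\end{equation}
Taking $w=v$ and $F=f$, we find $[v]_\Lambda\leq C\eps^6$.

Now let $\tau \leq \Lambda$ be such that the solution exists on $[0,\tau]$ and $[h]_\tau\leq\eps^5$. We apply \eqref{energy} to $w=h-v$, for which $w(0)=0$ and $F=(N-A)h+Q(h)$. By Corollary \ref{norms} and \eqref{quadratic},
\begin{equation}
\label{difference}
[h-v]_\tau\leq C\eps^2\,[h]_\tau+C\eps^{-4}\,[h]_\tau^2.
\end{equation}
The right hand side is at most $C\eps\,[h]_\tau$. Therefore $[h]_\tau\leq C\eps^6<\eps^5$ if $\eps$ is small. By continuity, this bound holds as long as the solution exists in $[0,\Lambda]$. It keeps $g$ uniformly positive definite and bounded in $C^{2,\frac12}$, so the solution reaches the time $\Lambda$. Substituting $[h]_\Lambda\leq C\eps^6$ into \eqref{difference} gives the second estimate.
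\end{proof}

At the end of the time interval, we choose new parameters. We write
\[ h(\Lambda)=a\,\bar o+b\,\bar g_\eps+h^\perp, \qquad \Pi h^\perp=0, \]
and define $\eps'$ and $h'$ by
\begin{equation}
\label{new.pair}
\eps'=\Big(1+\frac a2\Big)\,\eps, \qquad g(\Lambda)=(1+b)\,(\bar g_{\eps'}+h').
\end{equation}

\begin{proposition}
\label{step}
There is a constant $\eps_*>0$ such that, if $(\eps,h_0)$ is admissible and $\eps\leq\eps_*$, then $(\eps',h')$ is admissible, and
\[ |b|\leq C\eps^7, \qquad \big|\eps^{-4}-(\eps')^{-4}-32\omega\Lambda\big|\leq C\eps\leq16\omega\Lambda. \]
\end{proposition}

\begin{proof}
Since $N$ vanishes on $V$, we have $\Pi v(\Lambda)=\Pi h_0+\Lambda\,\Pi f$. Corollary \ref{projection} and Proposition \ref{linear.approximation} give $\|\Pi h(\Lambda)-16\omega\Lambda\eps^4\,\bar o\|\leq C\eps^7$. By \eqref{basis},
\[ a=16\omega\Lambda\,\eps^4+O(\eps^5), \qquad b=O(\eps^7). \]
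In view of Lemma \ref{positivity}, this proves the stated estimates and shows that $\eps<\eps'\leq2\eps$.

Since $N\geq\mu$ on $V^\perp$, Proposition \ref{linear.approximation} also gives
\[ \|h^\perp\|_5\leq(e^{-\mu\Lambda}C_2+\mu^{-1}C_1)\,\eps^6+C\eps^8. \]
By Taylor's formula and \eqref{global}, $\bar g_{\eps'}-\bar g_\eps=a\,\bar o+O(\eps^{12}\rho^{-4})$. Since
\[ h'=(1+b)^{-1}(a\,\bar o+h^\perp)-(\bar g_{\eps'}-\bar g_\eps), \]
it follows that $\|h'-h^\perp\|_5\leq C\eps^{10}$. By \eqref{constants}, the norm $\|h'\|_5$ computed with the parameter $\eps'$ is thus at most $\frac12C_2\eps^6+C\eps^8\leq C_2(\eps')^6$.

Finally, when $\eps$ is replaced by $\eps'$, both $\bar g_\eps$ and $\bar o$ change by $O(\eps^8\rho^{-4})$. So the $L^2$ inner product and the unit vectors $\bar o/\|\bar o\|$ and $\bar g_\eps/\|\bar g_\eps\|$ change by a relative amount $O(\eps^4)$. Hence the new projection $\Pi'$ satisfies $\|\Pi'h^\perp\|\leq C\eps^4\|h^\perp\|$, and $\|\Pi'h'\|\leq C\eps^{10}\leq(\eps')^7$.
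\end{proof}

\section{Existence of the ancient solution}

Let $\Phi$ be the map $(\eps,h_0)\mapsto(\eps',h')$, defined on admissible pairs with $\eps\leq\eps_*$.

\begin{proposition}
\label{backward.orbit}
There are admissible pairs $(\eps_k,h_k)$, $k\geq0$, such that $\eps_k\leq\eps_*$ and $\Phi(\eps_k,h_k)=(\eps_{k-1},h_{k-1})$ for all $k\geq1$.
\end{proposition}

\begin{proof}
For large $n$, we start from the admissible pair $(\frac1n,0)$ and iterate $\Phi$. By Proposition \ref{step}, each step lowers $\eps^{-4}$ by an amount between $16\omega\Lambda$ and $48\omega\Lambda$. So the iterates with $\eps\leq\eps_*$ form a finite sequence, whose length tends to infinity with $n$. We number them backwards, as $(\eps_{n,k},h_{n,k})$, $k=0,1,\ldots$, beginning with the last one. Then
\[ \eps_*^{-4}\leq\eps_{n,k}^{-4}\leq\eps_*^{-4}+48\omega\Lambda\,(k+1). \]
Fix $k$. The numbers $\eps_{n,k}$ and $\eps_{n,k+1}$ stay in a compact subset of $(0,\eps_*]$. The tensor $h_{n,k}$ is obtained from the solution of \eqref{deturck} at time $\Lambda$, so Proposition \ref{linear.approximation} and parabolic regularity bound all its derivatives independently of $n$. Along a diagonal subsequence, $(\eps_{n,k},h_{n,k})$ therefore converges in $\R\times C^\infty$ for every $k$. Admissibility is a closed condition and $\Phi$ is continuous in this topology, so the limits have the required properties.
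\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Let $g_k(t)$, $t\in[0,\Lambda]$, be the solution of \eqref{deturck} associated with $(\eps_k,h_k)$. In this proof $g_0(t)$ stands for the case $k=0$; the Euclidean metric will not appear. By \eqref{new.pair}, we have $g_k(\Lambda)=(1+b_k)\,g_{k-1}(0)$ with $|b_k|\leq C\eps_k^7$. Proposition \ref{step} first gives $\eps_k\leq Ck^{-\frac14}$ and then, by summation,
\[ \eps_k^{-4}=32\omega\Lambda\,k+O(k^{\frac34}). \]
In particular, $\sum_k|b_k|<\infty$. We put
\[ s_k=\prod_{j>k}(1+b_j), \qquad t_0=0, \qquad t_k=-\Lambda\,(s_1+\dots+s_k). \]
Then $s_k\to1$ and $t_k=-(1+o(1))\,\Lambda k$. For $t\in(t_k,t_{k-1}]$, we define
\[ \tilde g(t)=s_k\,g_k\big(s_k^{-1}(t-t_k)\big), \qquad s(t)=s_k, \qquad \eps(t)=\eps_k. \]
Thus $s(t)=1+o(1)$ and $\eps(t)=(1+o(1))\,(-32\omega t)^{-\frac14}$. Since $s_kg_k(\Lambda)=s_{k-1}g_{k-1}(0)$, the family $\tilde g(t)$ is continuous on $(-\infty,0]$. On each interval $[t_k,t_{k-1}]$, it is smooth and satisfies $\partial_t\tilde g=-2\Ric_{\tilde g}+\mathscr{L}_{\tilde W}\tilde g$ for a smooth time-dependent vector field $\tilde W$.

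Let $\varphi_t$ be the flow of the piecewise smooth vector field $-\tilde W$, with $\varphi_0=\mathrm{id}$, and let $g(t)=\varphi_t^*\tilde g(t)$. This family is continuous in $t$ with values in $C^\infty$, and solves the Ricci flow on each $[t_k,t_{k-1}]$. The equation expresses all time derivatives through spatial ones, so $g(t)$ is a smooth solution on $(-\infty,0]$.

With $\psi_t=\varphi_t^{-1}$ and $\eps=\eps(t)$, Proposition \ref{linear.approximation} and \eqref{sobolev} show that $s(t)^{-1}\psi_t^*g(t)=\bar g_\eps+h(t)$, where $|\nabla^jh|\leq C\eps^{4-j}$ for $j\leq2$. The curvature tensors of $\bar g_\eps+h$ and $\bar g_\eps$ therefore differ by at most
\[ C\,\big(|\nabla^2h|+|\nabla h|^2+|\Rm_{\bar g_\eps}|\,|h|\big)\leq C\eps^2, \]
and so do their Ricci tensors. We have $|\Ric_{\bar g_\eps}|\leq C\eps^4$ by Proposition \ref{errors}, and
\[ \sup_M|\Rm_{\bar g_\eps}|=\eps^{-2}\sup_X|\Rm_{e_1}|+O(\eps^4) \]
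by \eqref{inner} and \eqref{outer}. This proves both curvature estimates, with $c=(32\omega)^{\frac12}\sup_X|\Rm_{e_1}|>0$.
\end{proof}

\end{document}
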